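\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Gnp}{\mathcal{G}(n,p)}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bl}{\boldsymbol{\ell}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\be}{\mathbf{e}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\epsilon}{\varepsilon}

\title{The chromatic number of dense random graphs\\ and its first moment threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
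\maketitle

\begin{abstract}
For constant $p\in(0,1)$, a theorem of Heckel determines the chromatic number of $G\sim\Gnp$ up to an error of $o(n/\log^2n)$. We sharpen this for every constant $p$ and all $n$ by comparing $\chi(G)$ with an explicit first moment threshold $k^*$. Let $n^{1+s}$, where $|s|\le 1/2+o(1)$, be the expected number of independent sets of a certain critical size. We show that $|\chi(G)-k^*|\le n^{1-|s|+o(1)}$ with high probability, and that this exponent is exact if $p\le1-e^{-4}$ and $|s|$ is bounded away from $1/2$. Near $s=0$, where the bound is trivial, we find the next term of $\chi(G)$. It has order $n\log\log n/\log^4n$ for $p\le1-e^{-2}$ and $n/\log^3n$ for larger $p$, and its coefficient is given by the independence ratio of a sparse random graph.
\end{abstract}

\section{Introduction and results}

Let $G\sim\Gnp$ be the random graph on $n$ labelled vertices in which pairs form edges independently with probability $p$. Its \emph{chromatic number} $\chi(G)$ is the least number of independent sets that partition the vertex set. Throughout, $p\in(0,1)$ is constant, and
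\[
q=1-p,\qquad b=1/q,\qquad L=\tfrac12\log b.
\]
An event holds \emph{with high probability} (whp) if its probability tends to $1$ as $n\to\infty$.

Grimmett and McDiarmid \cite{GM} found the order of magnitude of $\chi(G)$, and Bollob\'as \cite{Bol} proved that $\chi(G)\sim n/(2\log_bn)$ whp. After refinements in \cite{McD,PS,FKM}, Heckel \cite{Hec} determined the \emph{colouring rate} $n/\chi(G)$ up to $o(1)$: whp,
\begin{equation}\label{heckel}
\chi(G)=\frac{n}{2\log_bn-2\log_b\log_bn-2\log_b2-x_0+o(1)},
\end{equation}
where $x_0=x_0(n,p)\in[0,1)$ is explicit and vanishes for $p\le1-e^{-2}$. This leaves an uncertainty of $o(n/\log^2n)$ colours. On the other hand, Shamir and Spencer \cite{SS} showed that $\chi(G)$ is concentrated on about $\sqrt n$ values, and Heckel and Riordan \cite{HR} showed that the exponent $1/2$ cannot be lowered. The problem of locating $\chi(G)$ more precisely was raised in \cite{Hec}.

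The closest earlier result is due to Heckel and Panagiotou \cite{HP} and concerns $p=1/2$. Suppose that the expected number of independent $t$-sets lies between $n^{1.1}$ and $n^{2.9}$. They proved that the least number of colours in a colouring with classes of size at most $t$ is whp within $O(n^{0.99})$ of its first moment threshold. This improves (\ref{heckel}) for $p=1/2$ and most $n$. They also observed that the optimal colourings change character when the expectation drops below about $n^{1.029}$, and that their argument does not apply there. For $p=1/2$, Petkov \cite{Pet} recently gave a first moment lower bound on $\chi(G)$ that is uniform in $n$, in his work on the cochromatic number.

One might hope that a first moment threshold locates $\chi(G)$ up to $n^{1/2+o(1)}$. We show that the natural threshold does not, and we measure the discrepancy.

For an integer $u\ge1$ and real $m>0$, let
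\[
\phi_u=u!\,b^{\binom u2},\qquad \mu_u(m)=m^u/\phi_u.
\]
For $u=O(\log n)$, the expected number of independent $u$-sets in $G$ is asymptotic to $\mu_u(n)$. Let $a$ be the largest integer with $\mu_a(n)\ge\sqrt n$, and define $\mu$, $s$ and $d$ by
\[
\mu=\mu_a(n)=n^{1+s},\qquad d=\mu a^2/n.
\]
While $a$ stays fixed, $s$ increases from $-1/2$ to $1/2+o(1)$, roughly linearly in $\log n$. The parameter $d$ is approximately the number of independent $a$-sets that meet a given one.

A \emph{profile} is a vector $\kappa=(\kappa_u)_{u\ge1}$ of nonnegative reals, where $\kappa_u$ stands for the number of colour classes of size $u$. Write $|\kappa|=\sum\kappa_u$ and $v(\kappa)=\sum u\kappa_u$, and let $\be_u$ be the $u$th unit vector. A profile is \emph{$t$-bounded} if $\kappa_u=0$ for $u>t$, and \emph{complete on $m$} if $v(\kappa)=m$. For $v(\kappa)\le m$, let
\[
F_m(\kappa)=\sum_u\kappa_u\log\frac{e\mu_u(m)}{\kappa_u}-m\,h\Big(\frac{v(\kappa)}m\Big),\qquad h(\lambda)=\lambda+(1-\lambda)\log(1-\lambda).
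\]
This is Stirling's approximation to the logarithm of the expected number of partial colourings of $\mathcal G(m,p)$ with profile $\kappa$. Our threshold is
\begin{equation}\label{kstar}
k^*=\min\big\{|\kappa| : \kappa\text{ is $a$-bounded and complete on $n$},\ F_n(\kappa)\ge0,\ F_n(\kappa_a\be_a)\ge0\big\}.
\end{equation}
So neither the colouring nor the family of its largest classes may be ruled out by the first moment. This is a convex programme, and its solution is described in Section \ref{optimal}.

\begin{theorem}\label{main1}
Let $p\in(0,1)$ and $\epsilon>0$ be constant, and let $G\sim\Gnp$.
\begin{enumerate}[a)]
\item Whp,
\[
k^*-n^{1/2+\epsilon}\le\chi(G)\le k^*+n^{1-|s|+\epsilon}.
\]
\item If $|s|\le1/2-\epsilon$ and $s\le1/L-\epsilon$, then whp $\chi(G)=k^*+n^{1-|s|+o(1)}$.
\end{enumerate}
\end{theorem}

Part a) saves a power of $n$ over (\ref{heckel}) whenever $s$ is bounded away from $0$, for all $p$. For $p\le1-e^{-4}$, the second condition in b) follows from the first. The exponent $1-|s|$ is twice the exponent that the Zigzag Conjecture \cite{HR} predicts for the fluctuations of $\chi(\mathcal G(n,1/2))$.

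Our second theorem includes the case $s\to0$. Bayati, Gamarnik and Tetali \cite{BGT} proved that for each $d>0$, the independence number of a random graph with $N$ vertices and $\lfloor dN/2\rfloor$ edges is whp $(\iota(d)+o(1))N$, where $\iota$ is a continuous function. Let
\[
\delta(d)=x(d)-d\,\iota(d),\qquad\text{where }x=x(d)\text{ solves }xe^{x/2}=ed.
\]
The first moment bound on $\iota=\iota(d)$ reads $d\iota^2/2\le-\iota\log\iota-(1-\iota)\log(1-\iota)<\iota\log(e/\iota)$, so $\delta(d)>0$. Clearly $\delta(d)\to0$ as $d\to0$. Frieze \cite{Fri} proved that $d\,\iota(d)=2(\log d-\log\log d+1-\log2)+o(1)$ as $d\to\infty$. Since $x(d)$ has the same expansion, $\delta(d)\to0$ as $d\to\infty$ as well.

\begin{theorem}\label{main2}
Let $p\in(0,1)$ be constant, and let $G\sim\Gnp$. Then whp
\[
\chi(G)=k^*+(\delta(d)+o(1))\,\tau,\qquad\text{where}\quad
\tau=\begin{cases}
L^3\,n\log\log n/\log^4n&\text{if }p<1-e^{-2},\\
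2\,n\log\log n/\log^4n&\text{if }p=1-e^{-2},\\
L^3\,n/\log^3n&\text{if }p>1-e^{-2}.
\end{cases}
\]
\end{theorem}

There is no restriction on $n$ here. As $\delta$ is bounded and every positive real is a limit point of $d=d(n)$, we obtain the following bounds on the colouring rate.

\begin{corollary}
Whp $n/\chi(G)=n/k^*+O(\log\log n/\log^2n)$ if $p\le1-e^{-2}$, and $n/\chi(G)=n/k^*+O(1/\log n)$ if $p>1-e^{-2}$. In neither case can $O$ be replaced by $o$.
\end{corollary}

The special role of the range $d=\Theta(1)$, and the saving of order $\log\log n/\log^2n$ colours per independent $a$-set in that range, appear in the conjectures of Heckel and Riordan \cite{HR} on the variance of $\chi(G)$.

\section{Outline}

\subsubsection*{The largest colour classes and the lower bounds}

Without the last condition in (\ref{kstar}), the optimal class sizes follow a discrete Gaussian law \cite{HR,HP}. We show that there is a constant $s_c=s_c(p)\in(0,1/3)$ such that this condition is binding for $s<s_c$ and slack for $s>s_c$, and that no other sub-profile is an obstruction. For $p=1/2$, $s_c$ is the constant $0.029\ldots$ found in \cite{HP}.

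The lower bounds are first moment arguments. For Theorem \ref{main1}b) we also use that, conditional on a given colouring being proper, the number of independent $a$-sets is atypically large.

\subsubsection*{The second moment and Talagrand's inequality}

For $s>s_c$ we apply the second moment method to colourings that leave about $\sqrt n$ vertices uncoloured, which removes many of the difficult overlaps. As in \cite{Pet}, we separate intersections of more than half a class from smaller ones, and as in \cite{HP}, everything reduces to the expected numbers of partial colourings.

The second moment ratio is $e^\Lambda$ with $\Lambda\approx n^{1-s}$. Frieze's martingale argument \cite{Fri}, which is used in \cite{Hec}, would lead to an error of about $\sqrt{n\Lambda}$. We reduce this to about $\Lambda$. The same calculation shows that two typical colourings share few pairs of vertices, so we can apply Talagrand's inequality with the probability that a pair is monochromatic as its weight. Weights of this kind are familiar from the concentration of free energies in spin systems. The method also gives very small tail probabilities.

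\subsubsection*{Colouring in two stages}

For $s<s_c$ we first take a nearly largest family of disjoint independent $a$-sets, as suggested in \cite{HR}, and then colour the rest. Our tail bound is strong enough for a union bound over the family; Yan \cite{Yan} uses such a union bound for $p\to1$. To find the size of the family, we compare the independent $a$-sets with a binomial random hypergraph, by an interpolation in the spirit of the Stein--Chen method \cite{BHJ}. Other comparisons of these two models are given in \cite{MR}. For bounded $d$, the intersection graph of the hyperedges is close to a random graph of average degree $d$, and this is the source of $\iota(d)$.

\section{Preliminaries and notation}

We assume that $n$ is large, and implicit constants may depend on $p$. It suffices to prove the theorems along a subsequence of any given sequence of integers. We therefore assume that $d$ converges in $[0,\infty]$ and that $s$ converges, and from now on \emph{$s$ denotes the limit}. We pass to further subsequences when distinguishing cases.

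Throughout, $t\in\{a-1,a\}$ and $m=\Theta(n)$. Bold letters $\bk,\bl,\br$ denote integer profiles, $\binom\bk\bl=\prod\binom{k_u}{\ell_u}$, and $(m)_v$ is the falling factorial. Let $\nu$ be the largest number of disjoint independent $a$-sets in $G$. For $0<y<1$ let $\rho(y)=\log(1/y)/(1-y)$. Then $\rho$ is decreasing, $y\rho(y)$ increases from $0$ to $1$, and $(1+y)\rho(y)\ge2$.

\subsection{Key facts and relations}

\begin{enumerate}[(A)]
\item We have $a\sim(\log n)/L$ and $b^{a/2}=\Theta(n/a)$. If $j\in\mathbb Z$ and $y>0$ are fixed and $m\sim yn$, then $\mu_{a-j}(m)=n^{1+s+j+(\log y)/L+o(1)}$.

\item If $t-o(\log n)\le u\le t$, then
\[
\sum_{t/2<j<u}\binom uj\big(\mu_u(m)/\mu_j(m)\big)^{1/2}\le n^{-1/2+o(1)}.
\]
Indeed, $\mu_u(m)/\mu_{u-i}(m)\le(mb^{(i+1)/2-u})^i$. This is $n^{-i+o(1)}$ for bounded $i$, and at most $n^{-0.4i}$ for all $i<u-t/2$.

\item For an $(a+1)$-bounded $\bk$, the expected number of unordered families of disjoint independent sets with profile $\bk$ in $\mathcal G(m,p)$ is
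\[
E_m(\bk)=\frac{(m)_{v(\bk)}}{\prod_u\phi_u^{k_u}k_u!}=\exp\big(F_m(\bk)+O(\log^2n)\big).
\]
If only one size occurs, the error term is $O(\log n)$.

\item We can write $F_m(\kappa)=\int_{m-v(\kappa)}^m\log x\,dx-\sum_u\kappa_u\log(\kappa_u\phi_u/e)$. So $F_m$ is strictly concave. Changing $m$ and the entries of an $(a+1)$-bounded profile by a total of $j$ changes $F_m(\kappa)$ by $O(j\log^2n+\log^3n)$. If $\kappa'$ is $(a-1)$-bounded, then
\[
F_n(\ell\be_a+\kappa')=f(\ell)+F_{n-a\ell}(\kappa'),\qquad\text{where}\quad f(\ell)=\ell\log\frac{e\mu}\ell-n\,h\Big(\frac{a\ell}n\Big).
\]

\item Let $\kappa$ be $t$-bounded and complete on $m$, with $F_m(\kappa)\ge-T$ for some $T\ge0$. Then there is another such profile $\kappa'$ with $F_m(\kappa')\ge0$, $\kappa'_t\le\kappa_t$ and $|\kappa'|\le|\kappa|+O(T/\log^2n)$. Indeed, for $u=\lfloor a/2\rfloor$ we have $F_m(\frac mu\be_u)=\Theta(n\log n)$. By concavity we may take a convex combination in which $\frac mu\be_u$ has weight $O(T/(n\log n))$.

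\item Let $\ell^*$ be the largest $\ell\le n/a$ with $f(\ell)\ge0$, so $f\ge0$ exactly on $[0,\ell^*]$. The series $h(\lambda)=\sum_{i\ge2}\frac{\lambda^i}{i(i-1)}$ shows that $\lambda^2/2\le h(\lambda)\le\lambda^2$, that $\lambda h'(\lambda)\ge2h(\lambda)$, and that $h(\beta\lambda)\le\beta^2h(\lambda)$ for $\beta\in[0,1]$. Hence $\min(\mu,n/a^2)\le\ell^*\le e\mu$, and
\begin{equation}\label{fbeta}
f(\beta\ell)\ge\beta\ell\Big((1-\beta)\log\frac{e\mu}\ell+\log\frac1\beta\Big)\qquad\text{for }0<\ell\le\ell^*,\ 0<\beta\le1.
\end{equation}
If $\ell^*<n/a$, then $f(\ell^*)=0$, and with $W^*=\log(e\mu/\ell^*)$ the same inequalities give
\begin{equation}\label{wstar}
W^*\ge a^2\ell^*/(2n),\qquad(1-a\ell^*/n)^a\le e^{-2W^*},\qquad f'(\ell^*)\le-1.
\end{equation}

\item For fixed $\lambda$, $f(\lambda n/a)/n\to Ls\lambda-h(\lambda)$. So if $s<1/L$, then $a\ell^*/n\to1-y^*$, where $y^*=1$ for $s\le0$, and $Ls=1-y^*\rho(y^*)$ for $s>0$.

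\item By (C), (\ref{wstar}) and Markov's inequality, $\Pb(\nu>\ell^*+\log^2n)\le1/n$. Changing the edges at one vertex changes $\nu$ by at most $1$, so whp $|\nu-\E\nu|\le\sqrt n\log n$ by Azuma's inequality.

\item Let $I_S$ be the indicator that the $a$-set $S$ is independent. Summing over $S'\ne S$ with $|S\cap S'|\ge2$, and using (A) for $j\le a/2$ and (B) for $j>a/2$,
\[
\zeta:=\sum_{S'}\Pb(I_{S'}=1\mid I_S=1)\le\mu\sum_{j=2}^{a-1}\binom aj^2\frac1{\mu_j(n)}\le n^{o(1)}\Big(\frac\mu{n^2}+\frac1n\Big).
\]
\end{enumerate}

\subsection{On the optimal profiles}\label{optimal}

We need two more thresholds:
\begin{align*}
K_t(m)&=\min\{|\kappa|:\kappa\text{ is $t$-bounded and complete on }m,\ F_m(\kappa)\ge0\},\\
\Psi(\ell)&=\min\{|\kappa|:\kappa\text{ is $a$-bounded and complete on }n,\ F_n(\kappa)\ge0,\ \kappa_a\le\ell\}.
\end{align*}
The function $\Psi$ is convex, continuous and nonincreasing, and $k^*=\Psi(\ell^*)\ge K_a(n)$. Adding singletons, or splitting classes into singletons, and then using (D) and (E), we get
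\begin{equation}\label{lip}
K_t(m+j)\le K_t(m)+O(j+\log n),\qquad\Psi(\ell-j)\le\Psi(\ell)+O((j+1)\log n).
\end{equation}

For $\omega\ge0$, let $P_\omega$ be the distribution on $\{0,1,2,\dots\}$ with $P_\omega(j)$ proportional to $\omega^jb^{-\binom j2}$. Its mean $\bar J(\omega)$ increases continuously from $0$ to $\infty$. The next four lemmas are deterministic, and their proofs are in the appendix.

\begin{lemma}\label{shape}
Let $\mu_t(m)=n^{1+\sigma+o(1)}$ and $T\ge0$. Among $t$-bounded profiles that are complete on $m$ and satisfy $F_m\ge-T$, a unique profile $\kappa$ minimises $|\kappa|$. Either $\kappa=\frac mt\be_t$, or else $F_m(\kappa)=-T$ and $\kappa_u=A\mu_u(z)$ for all $u\le t$ and some $A,z>0$. In both cases $\omega_n:=\kappa_{t-1}/\kappa_t$ is bounded, $\kappa_t=\Theta(n/a)$ and $\kappa_{t-j}\le\kappa_t\omega_n^jb^{-\binom j2}$.

If $T=o(n)$, then $\omega_n\to\omega$, where $\bar J(\omega)=\max(0,1/L-\sigma)$, and $(t-j)\kappa_{t-j}/m\to P_\omega(j)$ for each $j$. Moreover, uniformly for $0\le\kappa'\le\kappa$, writing $\lambda_j=(t-j)\kappa'_{t-j}/m$,
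\begin{equation}\label{limitF}
F_m(\kappa')/m=L\sum_j\lambda_j(\sigma+j)-h\Big(\sum_j\lambda_j\Big)+o(1).
\end{equation}
\end{lemma}

Let $\hat\kappa$ be the minimiser for $K_a(n)$, and let $\hat\ell=\hat\kappa_a$. By convexity and uniqueness, a minimiser for $\Psi(\ell)$ has $\kappa_a=\ell$ whenever $\ell\le\hat\ell$. Thus $k^*$ is attained by $\hat\kappa$ if $\hat\ell\le\ell^*$, and otherwise
\begin{equation}\label{capped}
k^*=\ell^*+K_{a-1}(n-a\ell^*).
\end{equation}

With $\sigma$ and $\omega$ as in Lemma \ref{shape}, let
\[
g_\sigma(\lambda)=\min\Big\{L\sum_j\lambda_j(\sigma+j):0\le\lambda_j\le P_\omega(j),\ \sum_j\lambda_j=\lambda\Big\}-h(\lambda).
\]

\begin{lemma}\label{critical}
There is a constant $s_c$ with $0<s_c<\min(1/3,1/L)$ such that the following hold.
\begin{enumerate}[a)]
\item If $\sigma>s_c$, then $g_\sigma>0$ on $(0,1)$.
\item If $\sigma=s_c$, then $g_\sigma>0$ on $(0,1)$, except for a zero at $P_\omega(0)$.
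\item If $\sigma<s_c$, then $g_\sigma(P_\omega(0))<0$.
\item If $s\le s_c$, then $s':=1+s+(\log y^*)/L$ satisfies $s'>s_c$ and $|s|\le s'\le1-|s|$.
\end{enumerate}
\end{lemma}

Call $(t,m)$ \emph{stable} if $\sigma>s_c$, or if $(t,m)=(a,n)$, $s=s_c$ and $f(\hat\ell)\ge n^{1-s/2+\epsilon}$ for some constant $\epsilon>0$.

\begin{lemma}\label{subprofiles}
Suppose that $(t,m)$ is stable. Let $\bk$ be obtained by rounding down the entries of the minimiser for $K_t(m)$, and let $m_1=v(\bk)$. For each fixed $\eta>0$, uniformly over $\bl\le\bk$ with $v(\bl)\ge\eta n$,
\[
\binom\bk\bl^2\Big/E_{m_1}(\bl)\le\exp(O(\log^4n)).
\]
\end{lemma}

\begin{lemma}\label{slope}
There is a constant $c_0>0$ such that for $0<\ell\le\min(\ell^*,c_0n/a)$, the function $\Psi$ has a subgradient $-\xi(\ell)$ at $\ell$ with $\xi(\ell)\ge1/(2a\log n)$. More precisely, let $\kappa$ be the minimiser for $\Psi(\ell)$, and let $\omega_n=\kappa_{a-2}/\kappa_{a-1}$. If $\omega_n=0$, then $\xi(\ell)=1/(a-1)$. Otherwise,
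\[
\xi(\ell)=(1+o(1))\,\frac{\log\big(n/(a\ell\omega_n)\big)+O(1)}{a\log(n/\omega_n)}.
\]
\end{lemma}

\section{Proof of the lower bounds}\label{lower}

By (A) and Markov's inequality, whp $G$ has no independent $(a+2)$-set and at most $\sqrt n\log n$ independent $(a+1)$-sets. There are $\exp(O(\log^2n))$ integer $(a+1)$-bounded profiles, so by (C), whp every colouring has a profile $\bk$ with $F_n(\bk)\ge-\log^3n$.

Take an optimal colouring, let $\bk$ be its profile, and put $\ell=k_a$. Splitting the classes of size $a+1$ into singletons gives an $a$-bounded profile $\kappa$ with $\kappa_a=\ell$, and by (D),
\begin{equation}\label{split}
|\kappa|\le\chi(G)+n^{1/2+o(1)},\qquad F_n(\kappa)\ge F_n(\bk)-n^{1/2+o(1)}.
\end{equation}
Now (E) shows that whp
\begin{equation}\label{lowerpsi}
\chi(G)\ge\Psi(\ell)-n^{1/2+o(1)}\ge\Psi(\nu)-n^{1/2+o(1)}.
\end{equation}
Together with (H) and (\ref{lip}), this proves the lower bound in Theorem \ref{main1}a).

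For part b), suppose that $|s|<1/2$ and $s<1/L$. Let $\ell_0=\frac12\min(\ell^*,c_0n/a)$. By (F), $\ell_0=\min(\mu,n)n^{o(1)}$, so
\[
T_0:=\ell_0^2/(4\mu)=n^{1-|s|+o(1)}.
\]
If $\ell\le\ell_0$, we are done by (\ref{lowerpsi}), since Lemma \ref{slope} gives $\Psi(\ell_0)\ge k^*+\ell_0/(2a\log n)$.

Suppose that $\ell>\ell_0$. Let $X=\sum_SI_S$, so $\E X=\mu(1-O(a^2/n))$. By (I) and Chebyshev's inequality, the event $\mathcal E=\{X\le\mu+\sqrt\mu\log n\}$ holds whp. Fix a partial partition with $\ell$ classes of size $a$, and condition on all of its classes being independent. Then $X$ stochastically dominates $\ell+X'$, where $X'$ counts the independent $a$-sets other than these $\ell$ sets in the unconditioned graph. Janson's inequality \cite[Theorem 2.14]{JLR}, with the dependencies bounded by (I), gives
\[
\Pb(X'\le\E X'-x)\le\exp\Big(-\frac{x^2}{2\mu(1+\zeta)}\Big)\qquad\text{for }x\ge0.
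\]
We apply this with $x=(1-o(1))\ell$, and see that $\mathcal E$ has conditional probability at most $\exp(-\ell_0^2/(3\mu))$. Now repeat the union bound over profiles on the event $\mathcal E$, both for colourings and for families of disjoint $a$-sets. It shows that whp $F_n(\bk)\ge T_0$ and $f(\ell)\ge T_0$.

By (\ref{split}), $F_n(\kappa)\ge T_0/2$. By (G), $F_n(\frac na\be_a)\ge-Cn$ for a constant $C\ge1$. Put $\theta=T_0/(4Cn)=o(1)$. By the concavity of $F_n$ and $f$, the profile $(1-\theta)\kappa+\theta\frac na\be_a$ is feasible in (\ref{kstar}). By (G) and (H), $n-a\ell=\Theta(n)$, so
\[
|\kappa|-\frac na\ge\frac{n-a\ell}{a(a-1)}=\Theta(n/a^2).
\]
Hence $k^*\le|\kappa|-\Omega(T_0/a^2)$, and (\ref{split}) gives the lower bound in Theorem \ref{main1}b). \qed

\section{Bounding the second moment}

In this section we prove the following tail bound.

\begin{proposition}\label{tail}
Let $m\le n$ be an integer, and let $\mu_t(m)=n^{1+\sigma+o(1)}$ with $\sigma\le1$. Suppose that $(t,m)$ is stable, and fix $\epsilon>0$. Then for every $\Gamma\ge1$, with probability at least $1-e^{-\Gamma}$,
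\[
\chi(\mathcal G(m,p))\le K_t(m)+n^{2\epsilon}\Big(n^{1/2}+n^{1-\sigma}+\sqrt{n^{1-\sigma}\Gamma}\Big).
\]
\end{proposition}

\subsection{From small overlaps to tail bounds}

Let $X$ be a random subset of a finite set, containing each element independently. We use Talagrand's inequality \cite{Tal} in the following form. Let $\mathcal A$ and $\mathcal B$ be families of subsets. Suppose that for each $X\in\mathcal A$ there are weights $\alpha_e\ge0$ with $\sum\alpha_e^2\le1$ such that $\sum_{e\in X\triangle X'}\alpha_e\ge x$ for all $X'\in\mathcal B$. Then $\Pb(\mathcal A)\Pb(\mathcal B)\le e^{-x^2/4}$.

\begin{lemma}\label{amplify}
Let $(S_i)$ be a finite family of sets of size at most $N_0$. Let $Z_i\in\{0,1\}$ be functions of $X$ that vanish unless $S_i\subseteq X$, and let $Z=\sum Z_i$. Suppose that $\E Z>0$, that $R\ge1$, and that
\[
\E[Z^2]\le e^\Lambda(\E Z)^2,\qquad\sum_{i,j:\,|S_i\cap S_j|>R}\E[Z_iZ_j]\le\frac{(\E Z)^2}{8N_0}.
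\]
Then for all $\Delta>0$,
\[
\Pb\big(\min_i|S_i\setminus X|>\Delta\big)\le16\exp\big(\Lambda-\Delta^2/(8R)\big).
\]
\end{lemma}

\begin{proof}
Let $Y=\sum Z_iZ_j|S_i\cap S_j|$, summed over pairs with $|S_i\cap S_j|>R$, so $\E Y\le(\E Z)^2/8$. Let $\mathcal A=\{Z\ge\E Z/2,\ Y\le Z^2\}$. Outside $\mathcal A$, either $Z<\E Z/2$ or $Z\le2Y/\E Z$. Hence $\E[Z1_{\mathcal A}]\ge\E Z/4$, and the Cauchy--Schwarz inequality gives $\Pb(\mathcal A)\ge e^{-\Lambda}/16$.

For $X\in\mathcal A$, let $\alpha_e=Z^{-1}\sum_{i:\,e\in S_i}Z_i$. Then
\[
\sum_e\alpha_e^2=Z^{-2}\sum_{i,j}Z_iZ_j|S_i\cap S_j|\le R+1\le2R.
\]
Let $\mathcal B$ be the event in the statement. For $X'\in\mathcal B$ we have $\sum_{e\in X\setminus X'}\alpha_e=Z^{-1}\sum_iZ_i|S_i\setminus X'|>\Delta$. Now apply Talagrand's inequality with $x=\Delta/\sqrt{2R}$.
\end{proof}

\subsection{Pairs of partial colourings}

We may assume that $\epsilon$ is small. Let $\bk$ and $m_1$ be as in Lemma \ref{subprofiles}. By Lemma \ref{shape}, all class sizes in $\bk$ are $t-O(\sqrt{\log n})$, and $m-t^2\le m_1\le m$. Let $N=m+\lceil n^{1/2+\epsilon}\rceil$.

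Take $N$ \emph{slots}, of which $m_1$ are grouped into labelled classes according to $\bk$ and the rest are unused. A bijection from $N$ vertices to the slots defines a partial partition. Let $Z$ count the bijections for which all classes are independent in $\mathcal G(N,p)$.

Fix one bijection $\pi$, and let $\pi'$ be uniformly random. A \emph{block} is an intersection of a class of $\pi$ with a class of $\pi'$ that has at least two vertices. It is \emph{large} if it has more than $t/2$ vertices, and \emph{small} otherwise. Each class contains at most one large block. Let $r$ be the number of blocks, let $v$ be the number of vertices in large blocks, and let $D=\sum_B\binom{|B|}2$, summed over all blocks. Then $\E[Z^2]/(\E Z)^2=\E[b^D]$, and the same holds when both sides are restricted to given values of $r$, $v$ and $D$. We will show that for a small constant $\eta>0$,
\begin{equation}\label{tworanges}
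\E[2^rb^D;\,v\le\eta n]\le\exp(n^{1-\sigma+\epsilon}),\qquad\E[b^D;\,v>\eta n]\le\exp(-\sqrt n).
\end{equation}
We sum over the possible families of blocks. For each family, we bound its probability by the probability that each of its members lies within a class of $\pi'$.

\subsubsection*{Small blocks}

Fix the large blocks and the slots they occupy in $\pi'$. The other $w=N-v\ge n^{1/2+\epsilon}$ vertices are placed uniformly in the other $w$ slots. There are at most $wt^{j-1}$ candidates for a small block of size $j$. Since $(w)_x\ge(w/e)^x$, the probability that given disjoint sets $B_i$ each lie within a class of $\pi'$ is at most $\prod_iwt^{|B_i|-1}(e/w)^{|B_i|}$. So the small blocks, each with weight $2b^{\binom{|B|}2}$, contribute a factor of at most
\begin{equation}\label{smallblocks}
\exp\Bigg(\sum_{2\le j\le t/2}\frac{2w^2}{t^2}\Big(\frac{et^2b^{(j-1)/2}}w\Big)^j\Bigg)=\exp(O(\log^2n)).
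\end{equation}
Here the term $j=2$ is $O(t^2)$, and the terms with bounded $j\ge3$ are $o(1)$. As $b^{t/4}\le\sqrt n$, the terms with $j\ge10/\epsilon$ are at most $w^2n^{-\epsilon j/2}=o(1/n)$.

\subsubsection*{Large blocks}

Suppose that there are $n_j$ large blocks of size $j$, and write $\bn=(n_j)$. Let $\mathcal N(\bn)$ be the number of ways to choose $n_j$ subsets of size $j$, for all $j$, from distinct classes. We choose these subsets among the vertices and among the slots, and match subsets of equal size. The probability that $\pi'$ maps each set of vertices onto its set of slots is $\prod_jj!^{n_j}/(N)_v$. So the large blocks, with weights $b^{\binom{|B|}2}$, contribute
\[
\Sigma(\bn)=\frac{\mathcal N(\bn)^2}{(N)_v}\prod_jn_j!\,\phi_j^{n_j}.
\]

First let $v\le\eta n$, and put $w_0=m-\eta n$. Then $(N)_v\ge w_0^v$ and $\mathcal N(\bn)\le\prod_j(|\bk|\binom tj)^{n_j}/n_j!$. By (B),
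\[
\sum_{\bn}2^{\sum n_j}\Sigma(\bn)\le\exp\Bigg(2|\bk|^2\sum_{t/2<j\le t}\binom tj^2\frac1{\mu_j(w_0)}\Bigg)\le\exp\Big(\frac{4n^2}{\mu_t(w_0)}\Big).
\]
For small $\eta$ we have $\mu_t(w_0)\ge n^{1+\sigma-\epsilon/2}$. With (\ref{smallblocks}), this gives the first bound in (\ref{tworanges}).

Now let $v>\eta n$. Let $\ell_{uj}$ be the number of subsets of size $j$ taken from classes of size $u$, and let $\ell_u=\sum_j\ell_{uj}$. There are $\exp(O(\log^3n))$ arrays $(\ell_{uj})$. Up to a factor of this size, the sum of $\Sigma(\bn)$ is therefore at most the largest value of
\[
\frac1{(N)_v}\prod_u\Bigg(\binom{k_u}{\ell_u}\frac{\ell_u!}{\prod_j\ell_{uj}!}\prod_j\binom uj^{\ell_{uj}}\Bigg)^2\prod_jn_j!\,\phi_j^{n_j}.
\]
We use the three inequalities
\[
n_j!\le\ell_{jj}!\prod_{u>j}n^{\ell_{uj}},\qquad\frac{\ell_u!}{\ell_{uu}!}\le\prod_{j<u}n^{\ell_{uj}},\qquad(N)_{v(\bl)}\le(N)_v\prod_{j<u}N^{(u-j)\ell_{uj}}.
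\]
Together with $x^{2i}/i!^2\le e^{2x}$ and (B), they bound this value by
\[
\frac{\binom\bk\bl^2}{E_N(\bl)}\prod_{j<u}\frac1{\ell_{uj}!^2}\Bigg(n^2\binom uj^2\frac{\mu_u(N)}{\mu_j(N)}\Bigg)^{\ell_{uj}}\le\frac{\binom\bk\bl^2}{E_N(\bl)}\exp\big(n^{1/2+o(1)}\big).
\]
As $v(\bl)\ge v>\eta n$,
\[
E_N(\bl)\ge(N/m_1)^{\eta n}E_{m_1}(\bl)\ge\exp(\eta n^{1/2+\epsilon}/2)\,E_{m_1}(\bl).
\]
Lemma \ref{subprofiles} and (\ref{smallblocks}) now give the second bound in (\ref{tworanges}).

\begin{proof}[Proof of Proposition \ref{tail}]
Apply Lemma \ref{amplify}, where $X$ is the set of non-edges of $\mathcal G(N,p)$ and $S_\pi$ is the set of pairs within classes of $\pi$. Take $\Lambda=2n^{1-\sigma+\epsilon}$ and $R=t^2\Lambda$. If $D>R$ then $r>2\Lambda$, so by (\ref{tworanges}) such pairs contribute at most $2^{-2\Lambda}e^{\Lambda/2}+e^{-\sqrt n}=o(n^{-2})$ to $\E[b^D]$. Thus the hypotheses hold.

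With probability at least $1-e^{-\Gamma}$, some $\pi$ has only $O(t\Lambda+t\sqrt{\Lambda\Gamma})$ edges within its classes. Give a new colour to one end of each such edge, and to each of the $N-m_1$ uncovered vertices. Since $|\bk|\le K_t(m)$ and $N\ge m$, the proposition follows.
\end{proof}

\section{Disjoint independent sets of size $a$}

\begin{lemma}\label{matching}
Suppose that $s\le s_c$.
\begin{enumerate}[a)]
\item If $d\to d_0\in(0,\infty)$, then $\ell^*-\E\nu=(\delta(d_0)+o(1))\,n/a^2$.
\item If $d\to\infty$ and $d\le\log^{12}n$, then $\ell^*-\E\nu=o(n/a^2)$.
\item If $d\ge\log^{12}n$, then $\ell^*-\E\nu\le O(n\log^4n/d)+n^{2s+o(1)}$.
\end{enumerate}
\end{lemma}

In all three cases $s\ge0$. A \emph{matching} is a family of disjoint $a$-sets. Let $\cH$ be the random hypergraph that contains each $a$-set independently with probability $p_a=q^{\binom a2}$, and let $\nu(\cH)$ be the size of its largest matching. We first show that
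\begin{equation}\label{compare}
|\E\nu-\E\nu(\cH)|\le\mu\zeta\le n^{2s+o(1)}.
\end{equation}
Take $G$ and $\cH$ independent. For $\theta\in[0,1]$, form $\cH_\theta$ as follows. Independently for each $a$-set $S$, with probability $\theta$ include $S$ if and only if $I_S=1$, and otherwise include it if and only if $S\in\cH$. With $\nabla_S=\nu(\cH_\theta\cup\{S\})-\nu(\cH_\theta\setminus\{S\})\in\{0,1\}$, we have
\[
\frac{d}{d\theta}\,\E\nu(\cH_\theta)=\sum_Sp_a\big(\E[\nabla_S\mid I_S=1]-\E[\nabla_S]\big).
\]
Conditioning on $I_S=1$ amounts to deleting the edges of $G$ inside $S$. This changes $\nabla_S$ only if another $a$-set becomes independent, which has probability at most $\zeta$. So (\ref{compare}) follows from (I), and it remains to study $\nu(\cH)$.

\subsection{Bounded degree}

Let $d\to d_0\in(0,\infty)$. For fixed $x$ we have $f(xn/a^2)=(x\log(ed/x)-x^2/2+o(1))n/a^2$, so $\ell^*\sim x(d_0)n/a^2$.

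Let $N=\lfloor\mu\rfloor$. Up to $o(N)$ additions and deletions in expectation, $\cH$ consists of $N$ independent uniform $a$-sets, and $\nu(\cH)$ is the independence number of their intersection graph. Generate each of these sets from a binomial subset of density $a/n$ by adding or removing uniformly random vertices. On average this involves $O(\sqrt a)$ vertices per set, each lying in $O(1/a)$ other sets. So it changes $o(N)$ edges of the intersection graph in expectation.

For the binomial sets, the $n$ vertices choose their sets independently. The vertices in exactly two sets give $(1+o(1))d_0N/2$ independent uniform edges whp. The vertices in three or more sets give $O(n/a^3)=o(N)$ edges in expectation. One edge changes the independence number by at most $1$, so $\E\nu(\cH)\sim\iota(d_0)N\sim d_0\iota(d_0)n/a^2$. This proves a).

\subsection{Growing degree}

Let $d\to\infty$. By (\ref{wstar}), $W^*e^{W^*}\ge ed/2$, so $W^*\to\infty$. By (F),
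\[
\sqrt n\le\ell^*e^{-W^*}\le n/d,\qquad e^{W^*}\ge d/a.
\]
Let $\ell\le\ell^*$ be an integer with $\ell\sim\ell^*$, and let $W=\log(e\mu/\ell)=W^*+o(1)$. The expected number of matchings of size $\ell$ in $\cH$ is $E=E_n(\ell\be_a)$. The expected number of ordered pairs of them with exactly $j$ common sets is at most $E^2T_j$, where $T_j=\binom\ell j^2/E_n(j\be_a)$. By (C) and (\ref{fbeta}), with $\beta=j/\ell$,
\[
\log T_j\le\ell\psi(\beta)+O(\log n),\qquad\psi(\beta)=-\beta\log\beta-2(1-\beta)\log(1-\beta)-\beta(1-\beta)W.
\]
Write $\bar\beta=1-\beta$. If $\beta\le1/W$, then $\psi\le\beta(3-W-\log\beta)$. If $\bar\beta\le1/W$, then $\psi\le\bar\beta(2-W-2\log\bar\beta)$. Otherwise $\psi\le\min(\beta,\bar\beta)(2+2\log W-W/2)$. It follows that
\begin{equation}\label{psibounds}
\psi(\beta)\le\begin{cases}
e^{2-W}&\text{if }\beta\le e^{4-W},\\
2e^{-W/2}&\text{if }\bar\beta\le5e^{-W/2},\\
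-\min(\beta,\bar\beta)&\text{otherwise.}
\end{cases}
\end{equation}

For b), take $\ell=\lfloor\ell^*\rfloor$. Apply Lemma \ref{amplify} to $X=\cH$ and the family of all matchings of size $\ell$, with $R=\ell$ and $\Lambda=O(\ell e^{-W/2})$. With probability at least $1-1/n$, we get $\nu(\cH)\ge\ell-O(\ell e^{-W/4})$. By (\ref{wstar}), $\ell e^{-W/4}=O(We^{-W/4})n/a^2=o(n/a^2)$. Together with (H) and (\ref{compare}), this proves b).

For c), we must discard pairs of nearly equal matchings. (A similar obstacle arises for independent sets in sparse random graphs \cite{BH}.) Take $\ell=\lfloor\ell^*(1-e^{-W^*}\log^4n)\rfloor$, so that $E\ge\exp(\ell e^{-W}\log^4n)$ by (\ref{fbeta}). Let $y=1-a\ell/n$, which tends to $y^*>0$. As $a^2(\ell^*-\ell)/n\to0$, (\ref{wstar}) gives
\[
\mu y^a\le2\mu e^{-2W}\le\ell e^{-W}.
\]
For a large constant $C$, let $i_0=Ca\ell e^{-W}$ and $i_1=5\ell e^{-W/2}$. Note that $i_1\le yn/a^2$. Call a matching $M\subseteq\cH$ of size $\ell$ \emph{good} if there is no matching $M'\subseteq\cH$ of size $\ell$ with $i_0\le|M'\setminus M|\le i_1$.

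We claim that, given $M\subseteq\cH$, whp $M$ is good. If it is not, then for some $i\in[i_0,i_1]$ there are $i$ disjoint sets in $\cH\setminus M$ that meet exactly $j\le i$ members of $M$. Fix these $j$ members, and let $V$ be their union. The $i$ new sets lie among $V$ and the $yn$ vertices not covered by $M$, and together they contain at least $j$ vertices of $V$. Give each vertex of $V$ the weight $x=yn/(ja^2)\ge1$ (take $x=1$ if $j=0$), and each uncovered vertex the weight $1$. Weight a set by the product of the weights of its vertices. The expected total weight of the available sets in $\cH\setminus M$ is at most $p_a(yn+xaj)^a/a!\le e\mu y^a$. So the expected number of such configurations is at most
\[
\binom\ell jx^{-j}\frac{(e\mu y^a)^i}{i!}\le\Big(\frac{ea}y\Big)^j\Big(\frac{e^2\mu y^a}i\Big)^i\le2^{-i}.
\]
Summing over $j\le i$ and $i\ge i_0$ proves the claim.

Let $Z$ count the good matchings, so $\E Z\ge E/2$. For a good $M$, the number of $M'$ with $|M'\setminus M|\le i_1$ is at most
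\[
\sum_{i<i_0}n^{(a+1)i}=\exp\big(O(\ell e^{-W}\log^3n)\big)\le n^{-2}\,\E Z.
\]
We bound all other pairs by (\ref{psibounds}). Thus Lemma \ref{amplify} applies with $R=e^{4-W}\ell$ and $\Lambda=O(\ell e^{-W})$. With probability at least $1-1/n$,
\[
\nu(\cH)\ge\ell-O(\ell e^{-W})\ge\ell^*-O(n\log^4n/d).
\]
With (\ref{compare}), this proves c). \qed

\section{Proof of the upper bounds}

If $(a,n)$ is stable, then Proposition \ref{tail} with $\Gamma=\log n$ shows that whp
\[
\chi(G)\le K_a(n)+n^{1-s+3\epsilon}\le k^*+n^{1-s+3\epsilon}.
\]
As $\epsilon$ is arbitrary, this gives Theorem \ref{main1} in the stable case, and in particular for $s>s_c$. From now on, assume that $s\le s_c$. Let
\[
\ell_1=\max\big(0,\lfloor\E\nu-\sqrt n\log n\rfloor\big),\qquad\gamma=\ell^*-\ell_1.
\]
By (H), $\gamma\ge0$, and whp $\ell_1\le\nu\le\ell_1+3\sqrt n\log n$. We also have $\gamma\le n^{1-|s|+o(1)}$. For $s\le0$ this holds because $\ell^*\le e\mu$, and for $s>0$ it follows from Lemma \ref{matching}c) and $s<1/3$.

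Let $m=n-a\ell_1$. Then $m\sim y^*n$, so $\mu_{a-1}(m)=n^{1+s'+o(1)}$ by (A). By Lemma \ref{critical}d), $(a-1,m)$ is stable. Put $\Gamma=f(\ell_1)+\log^2n$. By (D) and $f(\ell^*)=0$, we have $\Gamma=O((\gamma+1)\log^3n)$.

The expected number of families of $\ell_1$ disjoint independent $a$-sets is $o(e^\Gamma)$. The event that a given family consists of independent sets is independent of the graph on the other $m$ vertices. So whp the bound in Proposition \ref{tail} holds for the complement of every such family. Since $\nu\ge\ell_1$, whp
\begin{equation}\label{twostage}
\chi(G)\le\ell_1+K_{a-1}(n-a\ell_1)+n^{2\epsilon}\Big(n^{1/2}+n^{1-s'}+\sqrt{n^{1-s'}\Gamma}\Big).
\end{equation}

\subsection{Proof of Theorem \ref{main1}}

By (\ref{twostage}), (\ref{lip}) and $s'\ge|s|$, whp
\[
\chi(G)\le\ell^*+K_{a-1}(n-a\ell^*)+n^{1-|s|+3\epsilon}.
\]
If $\hat\ell\ge\ell^*$, we are done by (\ref{capped}). By (\ref{limitF}) and Lemma \ref{critical}c), this covers all $s<s_c$.

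It remains to consider the case where $s=s_c$, $\hat\ell<\ell^*$ and $f(\hat\ell)<n^{1-s/2+\epsilon}$. Here $\hat\ell\sim\ell^*$ by Lemma \ref{critical}b), and (\ref{fbeta}) gives $j:=\ell^*-\hat\ell\le n^{1-s/2+\epsilon}$. Let
\[
\kappa=\hat\kappa+j(\be_a-2\be_{a-1}+\be_{a-2}).
\]
This profile is complete on $n$, with $|\kappa|=K_a(n)$ and $\kappa_a=\ell^*$. By Lemma \ref{shape}, the three entries that were changed are $\Theta(n/a)$, and the derivative of $F_n$ at $\hat\kappa$ in this direction is zero. Hence $F_n(\kappa)\ge-O(aj^2/n)\ge-n^{1-s+3\epsilon}$. Now (D), (E) and $f(\ell^*)=0$ give
\[
\ell^*+K_{a-1}(n-a\ell^*)\le K_a(n)+n^{1-s+3\epsilon}\le k^*+n^{1-s+3\epsilon}.
\]
Together with Section \ref{lower}, this completes the proof. \qed

\subsection{Proof of Theorem \ref{main2}}

If $s\ne0$, then $\delta(d)\to0$ and the result follows from Theorem \ref{main1}. So let $s=0$. Then $s'=1$ and $\ell^*=o(n/a)$, so $\ell^*<\hat\ell$. By (D) and (E),
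\[
\ell_1+K_{a-1}(n-a\ell_1)\le\Psi(\ell_1)+O(f(\ell_1)/\log^2n).
\]
Combining (\ref{lowerpsi}), (\ref{lip}) and (\ref{twostage}), we find that whp
\begin{equation}\label{window}
\chi(G)=\Psi(\ell_1)+O\big(f(\ell_1)/\log^2n+n^{1/2+3\epsilon}\big).
\end{equation}
If $d\ge\log^{12}n$, then $\gamma=O(n/\log^8n)$ by Lemma \ref{matching}c). Both $\Psi(\ell_1)-k^*$ and $f(\ell_1)/\log^2n$ are $O((\gamma+1)\log n)=o(\tau)$, as required.

Now let $d\le\log^{12}n$. By (\ref{wstar}), $\ell^*=O(n\log\log n/a^2)$. We have
\[
\gamma=(\delta(d)+o(1))\,n/a^2,
\]
by Lemma \ref{matching} if $d\not\to0$, and because $\gamma\le e\mu$ if $d\to0$. If $d$ is bounded, then $f(\ell_1)\le\mu=O(n/a^2)$. If $d\to\infty$, then $f(\ell_1)\le\gamma|f'(\ell^*)|=o(n\log\log n/a^2)$. So the error term in (\ref{window}) is $o(\tau)$, and by Lemma \ref{slope} it remains to show that
\begin{equation}\label{integral}
\int_{\ell_1}^{\ell^*}\xi(\ell)\,d\ell=(\delta(d)+o(1))\,\tau.
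\end{equation}
For $\ell$ in this range, write $\ell=xn/a^2$ and $m=n-a\ell$, and note that $f(\ell)=o(n/a)$. The minimiser for $\Psi(\ell)$ is $\ell\be_a+\kappa'$, where $\kappa'$ is given by Lemma \ref{shape} with $t=a-1$, $\sigma=1$ and $T=f(\ell)$. Let $\kappa^0=\frac m{a-1}\be_{a-1}$. We distinguish three cases.

\begin{itemize}
\item \textbf{Case 1:} $L>1$. Here $F_m(\kappa^0)=(L-1+o(1))m>0$, so $\kappa'=\kappa^0$ and $\xi=1/(a-1)$. This gives (\ref{integral}).

\item \textbf{Case 2:} $L<1$. Here $\omega_n=\Theta(1)$, so
\[
\xi(\ell)=(1+o(1))\frac{\log(a/x)+O(1)}{a\log n}.
\]
If $d\to d_0\in(0,\infty)$, then $x=\Theta(1)$, and the integral is asymptotic to $\gamma\log\log n/(a\log n)\sim\delta(d_0)\tau$. Otherwise $x$ ranges over an interval of length $o(1)$. As $\log(1/x)$ is integrable at $0$, the integral is then $o(\tau)$.

\item \textbf{Case 3:} $L=1$. By (A), $e^a=\Theta(n/a)$ and $\mu_{a-1}(m)=\Theta(de^{-x}n^2/a^3)$. Hence
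\[
F_m(\kappa^0)=-\frac m{a-1}\big(\log(ae^x/d)+O(1)\big).
\]
Here $e^x/d$ is bounded below: this is clear for bounded $d$, and for $d\to\infty$ we have $x=x(d)+o(1)$. So $\kappa'\ne\kappa^0$ and $F_m(\kappa')=-f(\ell)$, while $\omega_n\to0$ by Lemma \ref{shape}.

In $\kappa'$, a proportion $(1+o(1))\omega_n$ of the vertices lies in classes of size $a-2$, and a proportion $O(\omega_n^jb^{-\binom j2})$ lies in classes of size $a-1-j$. Since $\mu_{a-2}(m)/\mu_{a-1}(m)=n^{1+o(1)}$, the definition of $F_m$ gives
\[
F_m(\kappa')-F_m(\kappa^0)=(1+o(1))\frac na\,\omega_n\log(n/\omega_n).
\]
Thus $\omega_n\log(n/\omega_n)\sim\log(ae^x/d)\to\infty$. In particular $\omega_n\ge1/\log n$, and $\log(1/\omega_n)\sim\log\log n$ if $d\to d_0\in(0,\infty)$. Now (\ref{integral}) follows as in Case 2, with an extra factor of $2$. \qed
\end{itemize}

\section{Outlook}

We have not located $\chi(G)$ up to $n^{1/2+o(1)}$ for all $n$. Theorem \ref{main2} shows what an explicit answer would involve: it would determine $\iota(d)$ for every $d$, and we know of no closed formula for this function. For $p>1-e^{-2}$ and $s=0$, the only missing ingredient is $\E\nu$, since (\ref{lowerpsi}) and (\ref{twostage}) give $\chi(G)=(n-\E\nu)/(a-1)+O(n^{1/2+\epsilon})$ whp.

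For fixed $s\ne0$, it seems plausible that finitely many explicit corrections to $k^*$ bring the error down to $n^{1/2+o(1)}$. For $s>1/L$, which occurs only when $p>1-e^{-4}$, we have $k^*=n/a$, and we do not expect the upper bound in Theorem \ref{main1} to be sharp.

\begin{thebibliography}{99}
\bibitem{BHJ} A.~D. Barbour, L.~Holst and S.~Janson. \emph{Poisson Approximation}. Oxford University Press, 1992.
\bibitem{BGT} M.~Bayati, D.~Gamarnik and P.~Tetali. Combinatorial approach to the interpolation method and scaling limits in sparse random graphs. \emph{Ann. Probab.} 41 (2013), 4080--4115.
\bibitem{BH} T.~Bohman and J.~Hofstad. Two-point concentration of the independence number of the random graph. \emph{Forum Math. Sigma} 12 (2024).
\bibitem{Bol} B.~Bollob\'as. The chromatic number of random graphs. \emph{Combinatorica} 8 (1988), 49--55.
\bibitem{FKM} N.~Fountoulakis, R.~J. Kang and C.~McDiarmid. The $t$-stability number of a random graph. \emph{Electron. J. Combin.} 17 (2010), R59.
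\bibitem{Fri} A.~M. Frieze. On the independence number of random graphs. \emph{Discrete Math.} 81 (1990), 171--175.
\bibitem{GM} G.~R. Grimmett and C.~McDiarmid. On colouring random graphs. \emph{Math. Proc. Cambridge Philos. Soc.} 77 (1975), 313--324.
\bibitem{Hec} A.~Heckel. The chromatic number of dense random graphs. \emph{Random Structures Algorithms} 53 (2018), 140--182.
\bibitem{HP} A.~Heckel and K.~Panagiotou. Colouring random graphs: Tame colourings. arXiv:2306.07253.
\bibitem{HR} A.~Heckel and O.~Riordan. How does the chromatic number of a random graph vary? \emph{J. London Math. Soc.} 108 (2023), 1769--1815.
\bibitem{JLR} S.~Janson, T.~{\L}uczak and A.~Ruci\'nski. \emph{Random Graphs}. Wiley, 2000.
\bibitem{McD} C.~McDiarmid. On the chromatic number of random graphs. \emph{Random Structures Algorithms} 1 (1990), 435--442.
\bibitem{MR} R.~Morris and O.~Riordan. Random cliques in random graphs revisited. arXiv:2504.00964.
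\bibitem{PS} K.~Panagiotou and A.~Steger. A note on the chromatic number of a dense random graph. \emph{Discrete Math.} 309 (2009), 3420--3423.
\bibitem{Pet} S.~Petkov. A full-sequence quantitative gap between the chromatic and cochromatic numbers of a random graph. arXiv:2608.30604.
\bibitem{SS} E.~Shamir and J.~Spencer. Sharp concentration of the chromatic number on random graphs $G_{n,p}$. \emph{Combinatorica} 7 (1987), 121--129.
\bibitem{Tal} M.~Talagrand. Concentration of measure and isoperimetric inequalities in product spaces. \emph{Publ. Math. Inst. Hautes \'Etudes Sci.} 81 (1995), 73--205.
\bibitem{Yan} Z.~Yan. Exponential tails for factors and the chromatic number of random graphs. arXiv:2609.12700.
\end{thebibliography}

\appendix
\section{Appendix}

\subsubsection*{Proof of Lemma \ref{shape}.}

For fixed $j$, (A) gives $F_m(\frac m{t-j}\be_{t-j})=(L(\sigma+j)-1+o(1))m$. This is positive for a large constant $j=j_0$. So a minimiser $\kappa$ exists, and its average class size is at least $t-j_0$.

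If $\frac mt\be_t$ is feasible, then it is the unique minimiser. Suppose it is not. Then no complete profile $\kappa'$ with $|\kappa'|=|\kappa|$ has $F_m(\kappa')>-T$, as we could otherwise move $\kappa'$ slightly towards $\frac mt\be_t$. So $F_m(\kappa)=-T$, and $\kappa$ maximises $F_m$ subject to the values of $|\kappa|$ and $v(\kappa)$. Strict concavity gives uniqueness. Since $m/t<|\kappa|<m$ and $-x\log x$ has infinite slope at $0$, all entries $\kappa_u$ with $u\le t$ are positive. Lagrange multipliers give $\kappa_u=A\mu_u(z)$, and hence
\[
\kappa_{t-j-1}/\kappa_{t-j}=\omega_n(1-j/t)\,b^{-j}.
\]
If $\omega_n\to\infty$ along a subsequence, the average of $j$ tends to infinity, which is impossible. So $\omega_n$ is bounded, and the bounds on $\kappa_t$ and $\kappa_{t-j}$ follow.

Along a subsequence with $\omega_n\to\omega$, the proportions $(t-j)\kappa_{t-j}/m$ tend to $P_\omega(j)$. Equation (\ref{limitF}) follows from (A) and dominated convergence, using the factor $b^{-\binom j2}$. Taking $\kappa'=\kappa$ and $T=o(n)$, we find that $L(\sigma+\bar J(\omega))\ge1$, with equality if $\omega>0$. This determines $\omega$. \qed

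\subsubsection*{Proof of Lemma \ref{critical}.}

Let $J\sim P_\omega$ and $y(\omega)=\Pb(J>0)$. Given $J\ge j$, the variable $J-j$ has law $P_{\omega b^{-j}}$. In particular, $\bar J(\omega)=y(\omega)(1+\bar J(\omega/b))$. The function
\[
B(\omega)=\rho(y(\omega))-L\big(1+\bar J(\omega/b)\big)
\]
decreases strictly from $\infty$ to $-\infty$ on $(0,\infty)$. Let $\omega_c$ be its zero, and put $y_c=y(\omega_c)$ and $s_c=1/L-\bar J(\omega_c)$. Then $Ls_c=1-y_c\rho(y_c)\in(0,1)$.

If $L\sigma\ge1$, then $\omega=0$ and $g_\sigma(\lambda)\ge\lambda-h(\lambda)>0$ on $(0,1)$. Otherwise $L(\sigma+\bar J(\omega))=1$. For $j\ge-1$, let $y_j=\Pb(J>j)$. The minimum defining $g_\sigma$ is attained by filling the smallest indices first. So $g_\sigma$ is strictly concave between consecutive points $1-y_j$, and $g_\sigma(1-y_j)=y_jc_j$, where
\[
c_j=1-\log y_j-L\big(\sigma+j+1+\bar J(\omega b^{-j-1})\big).
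\]
We have $c_{-1}=0$. Since $y_j/y_{j-1}=y(\omega b^{-j})$,
\[
c_j-c_{j-1}=\big(1-y(\omega b^{-j})\big)B(\omega b^{-j}).
\]
As $B(\omega)$ has the sign of $\sigma-s_c$ and $B$ is decreasing, this proves a), b) and c).

Next we show that $s_c<1/3$. Take $\omega=\omega_c$, and write $y=y_c$ and $\rho=\rho(y_c)$. Since $P_\omega(j+i)/P_\omega(j)\le b^{-j}P_\omega(i)/P_\omega(0)$ for $i\ge1$, we have $b^j\,\Pb(J>j)\le\frac y{1-y}\Pb(J=j)$. Summing over $j\ge1$ gives $\E[b^J\mid J>0]\le(b-y)/(1-y)$. By Jensen's inequality and $B(\omega_c)=0$, the left-hand side is at least $e^{2\rho}$. Therefore
\begin{equation}\label{blower}
b\ge y+(1-y)e^{2\rho}.
\end{equation}
Consider the function
\[
\varphi(x)=\log\frac1x-\frac{3(1-x)(4+x)}{4(1+3x)},\qquad\varphi'(x)=\frac{(3x-1)(3x^2-9x+4)}{4x(1+3x)^2}.
\]
Its only local minimum in $(0,1)$ is $\varphi(1/3)=\log3-13/12>0$, and $\varphi(1)=0$. So $\varphi(y)>0$, which means that $2\rho(1+3y)-6>3y/2$. Also $e^{3y/2}\ge1+y+y^2+y^3$. Let $\theta=(1+y)\rho-2\ge0$. Using (\ref{blower}) and $y=e^{-(1-y)\rho}$,
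\[
be^{3\theta}\ge y+(1-y)y^{-3}e^{2\rho(1+3y)-6}>y+y^{-3}(1-y^4)=y^{-3}=e^{6(1-y\rho)+3\theta}.
\]
Thus $2L>6Ls_c$, as required.

Finally we prove d). If $s\le0$, then $s'=1-|s|\ge1/2$, and the claims are clear. If $0<s\le s_c$, then $y^*\ge y_c$ by (G), so
\[
Ls'=L+1-\rho(y^*)\ge L+1-\rho(y_c)=1-L\bar J(\omega_c/b)>Ls_c.
\]
Moreover, $L(s+s')=L+2-(1+y^*)\rho(y^*)\le L$. \qed

\subsubsection*{Proof of Lemma \ref{subprofiles}.}

It suffices to consider a sequence of profiles $\bl$ with $v(\bl)/m\to\lambda\in(0,1]$. Let $w=m_1-v(\bl)$. By Lemma \ref{critical}, one of the following three cases applies.

\begin{itemize}
\item \textbf{Case 1:} $\lambda<1$ and $g_\sigma(\lambda)>0$. By (\ref{limitF}), $E_{m_1}(\bl)$ grows exponentially in $n$, whereas $\binom\bk\bl\le2^{|\bk|}=e^{o(n)}$.

\item \textbf{Case 2:} $\lambda=1$. With $\br=\bk-\bl$, we have the identity
\[
\binom\bk\bl^2\Big/E_{m_1}(\bl)=\binom\bk\br E_w(\br)\Big/E_{m_1}(\bk).
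\]
By (C) and (D), $E_{m_1}(\bk)\ge\exp(-O(\log^4n))$. So it suffices to show that $\binom\bk\br E_w(\br)\le1$, and we may assume that $w>0$. For $k_u\ge1$, let $\theta_u=u^{-1}\log(\mu_u(m_1)/k_u)$. Since $E_w(\br)\le\prod(e\mu_u(w)/r_u)^{r_u}$,
\[
\log\Big(\binom\bk\br E_w(\br)\Big)\le2\sum_ur_u\log\frac{ek_u}{r_u}+\sum_uur_u\theta_u-w\log\frac{m_1}w.
\]
The first sum is at most $|\br|\log(e|\bk|/|\br|)=o(w\log(n/w))$. By (A), $\mu_u(m_1)^{2/u}=O(b^{t-u})$. Hence, by Lemma \ref{shape},
\[
\sum_uuk_ue^{2\theta_u}=O\Big(n\sum_u(uk_u/m_1)^{1/2}b^{t-u}\Big)=O(n).
\]
As $r_u\le k_u$ and $\sum ur_u=w$, Jensen's inequality now bounds the second sum by $\frac12w\log(O(n)/w)$. Since $w=o(n)$, the total is negative.

\item \textbf{Case 3:} $(t,m)=(a,n)$, $s=s_c$ and $\lambda=P_\omega(0)=1-y^*$. Whatever the sign of $v(\bl)-ak_a$, we have $(m_1)_{v(\bl)}\ge(m_1)_{ak_a}w^{v(\bl)-ak_a}$. With $i=k_a-\ell_a$, this gives
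\[
\frac{\binom\bk\bl^2}{E_{m_1}(\bl)}\le\frac1{E_{m_1}(k_a\be_a)}\cdot\frac{(k_a\mu_a(w))^i}{i!^2}\prod_{u<a}\frac{(k_u^2/\mu_u(w))^{\ell_u}}{\ell_u!}.
\]
As $w\sim y^*n$, we have $\mu_a(w)=n^{s'+o(1)}$, and $\mu_u(w)\ge n^{1+s'+o(1)}$ for all sizes $u<a$ that occur. So the right-hand side is at most
\[
\exp\big(-f(\hat\ell)+n^{(1+s')/2+o(1)}+n^{1-s'+o(1)}\big).
\]
This is less than $1$, because $s\le s'\le1-s$ and $f(\hat\ell)\ge n^{1-s/2+\epsilon}$. \qed
\end{itemize}

\subsubsection*{Proof of Lemma \ref{slope}.}

Choose $c_0\le1/2$ with $c_0n/a\le\hat\ell$. Then $\kappa=\ell\be_a+\kappa'$, where $\kappa'$ is given by Lemma \ref{shape} with $t=a-1$, $m=n-a\ell$ and $T=f(\ell)$. If $\omega_n=0$, note that $\Psi(\ell')\ge(n-\ell')/(a-1)$ for all $\ell'$, with equality at $\ell'=\ell$.

Otherwise $F_n(\kappa)=0$ and $\kappa_u=A\mu_u(z)$ for $u<a$. Let $\ell^\circ=A\mu_a(z)$. We have $z=(a-1)b^{a-2}/\omega_n=\Theta(n^2/(a\omega_n))$ and $\kappa_{a-1}=\Theta(n/a)$. Therefore
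\[
\ell^\circ=\Theta\big(n/(a\omega_n)\big),\qquad\log(1/A)=(a-1)\log(z/n)+O(\log n)\sim a\log(n/\omega_n).
\]
As $\omega_n$ is bounded, for small $c_0$ we have $\log(\ell^\circ/\ell)\ge1+\max(0,\log(1/\omega_n))$. By concavity, every $a$-bounded profile $\tilde\kappa$ that is complete on $n$ and has $F_n(\tilde\kappa)\ge0$ satisfies
\[
0\le F_n(\tilde\kappa)-F_n(\kappa)\le(|\tilde\kappa|-|\kappa|)\log(1/A)+(\tilde\kappa_a-\ell)\log(\ell^\circ/\ell).
\]
So we may take $\xi(\ell)=\log(\ell^\circ/\ell)/\log(1/A)$, which satisfies both claims. \qed

\end{document}
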